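\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem,parskip}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pdom}{p_{\mathrm{dom}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Stochastic Domination of Poisson Representable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forsstr\"om, Gantert and Steif asked which product measures dominate a translation invariant union $X$ of a Poisson collection of sets. We answer this question up to a universal constant, and obtain the following.
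(1) If $P(B\subseteq X)\le p^{|B|}$ for every finite set $B$, then $X$ is dominated by the product measure with density $1-(1-p)^C\le Cp$. Here $C$ depends neither on the dimension nor on the sizes and shapes of the sets.
(2) Suppose that increasing events of probability $p$ are defined from independent variables, each variable being used by at most $k$ events. Then these events are dominated by independent ones of probability $p^{1/k}$, and this is sharp.
(3) From (2) we get an explicit domination bound for $X$ in terms of the sizes of the sets, which is attained in hierarchical examples.
(4) The Curie--Weiss model is not Poisson representable for large $n$ at any temperature, and neither is the infinite cluster of supercritical percolation on $\mathbb{Z}^d$. This answers two more of their questions.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a countable set $S$ and a $\sigma$-finite measure $\nu$ on its nonempty subsets. Let $Y^\nu$ be a Poisson process with intensity $\nu$, and let $X^\nu$ be the union of the sets in $Y^\nu$. We identify subsets of $S$ with elements of $\{0,1\}^S$. Following Forsstr\"om, Gantert and Steif~\cite{FGS}, a process with the law of some $X^\nu$ is called \emph{Poisson representable}, and $\mathcal{R}$ denotes the class of these processes. It contains random interlacements, loop soups and discrete Boolean models.

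We use the notation $\cS_x=\{A: x\in A\}$ and $\cS_B^\cup=\{A: A\cap B\ne\emptyset\}$, so that
\[
P(X^\nu\cap B=\emptyset)=e^{-\nu(\cS_B^\cup)}.
\]
We write $\Pi_p$ for the product measure with density $p$ and $\preceq$ for stochastic domination. We call $\nu$ \emph{homogeneous} in either of two situations:
\begin{enumerate}
\item $S=\mathbb{Z}^d$ and $\nu$ is translation invariant;
\item $S$ is finite and $\nu$ is invariant under a transitive group of permutations.
\end{enumerate}

\begin{definition}
A random set $X$ is \emph{$p$-spread} if $P(B\subseteq X)\le p^{|B|}$ for all finite $B$. We let $p_*(X)$ be the smallest $p$ for which $X$ is $p$-spread, and $\pdom(X)$ the smallest $p$ for which $X\preceq\Pi_p$.
\end{definition}

Clearly $p_*\le\pdom$. A bound on $p_*$ is what a Peierls argument provides, and it concerns only the events $\{B\subseteq X\}$. A bound on $\pdom$ controls all increasing events, including those of probability close to one. Our main result, Theorem~\ref{thm:main}, is that for every homogeneous $\nu$,
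\begin{equation}\label{eq:main}
p_*(X^\nu)\ \le\ \pdom(X^\nu)\ \le\ 1-\bigl(1-p_*(X^\nu)\bigr)^C\ \le\ C\,p_*(X^\nu),
\end{equation}
where $C$ is a universal constant. In other words, $X^\nu$ can be placed inside a union of $C$ independent samples of $\Pi_{p_*}$.

Domination from below is well understood. On $\mathbb{Z}^d$, it is decided by the probabilities that boxes are empty~\cite[Proposition 2.23]{FGS}. This follows from a theorem of Liggett and Steif~\cite{LS}, because $X^\nu$ is downward FKG. That argument does not apply to domination from above, which is the subject of Question~8 in~\cite{FGS}. The following examples show that~\eqref{eq:main} needs the Poisson structure, that it needs all sets $B$ and not only boxes, and that it needs a constant.

\begin{example}
Cut $\mathbb{Z}$ into intervals of length $m$ with a uniform offset, and choose one uniform point in each interval, independently. The resulting stationary process has $p_*=1/m$. It never has $2m$ consecutive zeros, so $\pdom=1$.
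\end{example}

\begin{example}
Let $\nu=a\sum_{i\in\mathbb{Z}}\delta_{\{i,i+1,i+3\}}$ with $a$ small. Then $p_*\ge(1-e^{-a})^{1/3}$. Any translate that covers $i+2$ overlaps $\{i,i+1,i+3\}$, so at least $2n/5-O(1)$ translates are needed to cover $[1,n]$. Hence
\[
\limsup_{n} P([1,n]\subseteq X^\nu)^{1/n}\le 2a^{2/5},
\]
which is $o(p_*)$ as $a\to0$.
\end{example}

\begin{example}\label{ex:triangle}
Let $|S|=3$, and let each of the three pairs be present independently with a small probability $s$. Then $p_*^2=s+O(s^2)$. The event of having at least two ones has probability $3s+O(s^2)$, but under $\Pi_{p_*}$ it has probability $3s-2s^{3/2}+O(s^2)$. So $\pdom>p_*$.
\end{example}

The closest earlier work is by Spinka~\cite{Spinka}. He proved that, for translation invariant measures on finite sets, $\pdom<1$ if and only if the size of the set through a given point has an exponential moment. We will see in Example~\ref{ex:cross} that bounds which use only the sizes can overestimate $\pdom$ by an arbitrarily large factor. One can also compare~\eqref{eq:main} with the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. They show that if $X$ is any $p$-spread random set with at most $k$ elements, then a sample of $\Pi_{Cp\log k}$ is likely to contain a set in the support of $X$. In~\eqref{eq:main} there is no logarithm, and the conclusion is a monotone coupling.

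The sections are arranged as follows. Section~\ref{sec:background} collects some standard facts and shows that a homogeneous spread process has exponential moments, see Lemma~\ref{lem:moment}. Section~\ref{sec:finner} proves a sharp domination theorem for increasing functions of independent variables, see Theorem~\ref{thm:finner}, and deduces an explicit bound on $\pdom(X^\nu)$, see Theorem~\ref{thm:sizes}. That bound gives~\eqref{eq:main} unless $p_*$ is small. The small case is the main difficulty and is treated in Section~\ref{sec:main}, see Theorem~\ref{thm:small}. In Section~\ref{sec:models} we answer Questions~1 and~4 of~\cite{FGS}, see Theorems~\ref{thm:cw} and~\ref{thm:perc}. (For work on the other questions there, see~\cite{BF,F,Spinka}.) Section~\ref{sec:questions} lists what we have not been able to decide.

\section{Background, and a first consequence of being spread}\label{sec:background}

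Domination can be checked on finite subsets of $S$. The restriction of $X^\nu$ to a subset $S'$ is the process generated by the image of $\nu$ under $A\mapsto A\cap S'$, with the empty set discarded.

We use the following standard facts about a Poisson process $Y$ with a finite intensity $\mu$, see~\cite{LP}. If $h\ge0$ is bounded, then the law of the Poisson process with intensity $h\mu$ has density
\begin{equation}\label{eq:density}
e^{\int(1-h)\,d\mu}\prod_{A\in Y}h(A)
\end{equation}
with respect to the law of $Y$, and its relative entropy is $\int(h\log h-h+1)\,d\mu$. If $S$ is finite, then
\begin{equation}\label{eq:mecke}
\begin{aligned}
\frac{\partial}{\partial\mu(A)}\E F(Y)&=\E\bigl[F(Y+\delta_A)-F(Y)\bigr],\\
\sum_A\mu(A)\,\E F(A,Y+\delta_A)&=\E\sum_{A\in Y}F(A,Y).
\end{aligned}
\end{equation}
Sums and products over $Y$ are always taken with multiplicity. Finally, if $X$ is $p$-spread, $Q$ is finite and $t\ge1$, then
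\begin{equation}\label{eq:laplace}
\E\, t^{|X\cap Q|}=\sum_{B\subseteq Q}(t-1)^{|B|}P(B\subseteq X)\le\bigl(1+(t-1)p\bigr)^{|Q|}.
\end{equation}

For homogeneous $\nu$, any $o\in S$ and $\lambda>0$, put $M(\lambda)=\int_{\cS_o}e^{\lambda|A|}\,d\nu$. This is infinite if $\nu$ charges infinite sets. The next lemma is a quantitative version of Spinka's observation~\cite{Spinka} that domination requires an exponential moment.

\begin{lemma}\label{lem:moment}
Let $\nu$ be homogeneous and let $X^\nu$ be $p$-spread, where $0<p<1$.
\begin{enumerate}[label=(\alph*)]
\item If $\ell=\log(1/p)\ge5$, then $\int_{\cS_o}(p\ell^2)^{-|A|}\,d\nu\le1$.
\item If $\varepsilon=1-p$ and $\lambda=\varepsilon/(3\log(4/\varepsilon))$, then $M(\lambda)\le\log(4/\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $0<m<M(\lambda)$, then
\begin{equation}\label{eq:tilt}
(1-e^{-m})\log t\le\lambda m+\log\bigl(1+(t-1)p\bigr)\qquad\text{for all }t\ge1.
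\end{equation}
Since $p<1$, we have $\nu(\cS_o)<\infty$. Choose $K<\infty$ and $c\in(0,1]$ such that $\nu_0=c\nu$ and $h(A)=e^{\lambda\min(|A|,K)}$ satisfy $\int_{\cS_o}h\,d\nu_0=m$. Let $\Lambda=S$ if $S$ is finite, and let $\Lambda$ be a large box otherwise. Restrict attention to the sets meeting $\Lambda$. The relative entropy of $Y^{h\nu_0}$ with respect to $Y^{\nu_0}$ is then at most
\[
H\coloneqq\int_{\cS_\Lambda^\cup}h\log h\,d\nu_0=\sum_{x\in\Lambda}\int_{\cS_x}\frac{h\log h}{|A\cap\Lambda|}\,d\nu_0 .
\]
By homogeneity, $H/|\Lambda|$ equals $\int_{\cS_o}|A|^{-1}h\log h\,d\nu_0$ in the finite case. On $\mathbb{Z}^d$ it tends to this integral as the box grows, by bounded convergence. The integral is at most $\lambda m$. The entropy inequality gives
\[
\log\E\,t^{|X^{\nu_0}\cap\Lambda|}\ge\E|X^{h\nu_0}\cap\Lambda|\,\log t-H=|\Lambda|(1-e^{-m})\log t-H.
\]
As $X^{\nu_0}$ is $p$-spread, \eqref{eq:laplace} yields~\eqref{eq:tilt}.

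For (a), let $\lambda=-\log(p\ell^2)>0$ and suppose that $M(\lambda)>1$. Take $m=1/\ell$ and $t=1/(p\ell)$. Since $1-e^{-m}\ge m-m^2/2$ and $m\log t\le1$, the left side of~\eqref{eq:tilt} is at least $m(\log t-1/2)$. The right side is at most $m(\lambda+1)$. This is impossible, because $\log t-\lambda=\log\ell>3/2$.

For (b), suppose that $M(\lambda)>m\coloneqq\log(4/\varepsilon)$, and take $t=e$. Then~\eqref{eq:tilt} implies $1-\varepsilon/4\le\varepsilon/3+1-(1-e^{-1})\varepsilon$, which is false.
\end{proof}

\section{Increasing functions of independent variables}\label{sec:finner}

Finner's inequality~\cite{Finner} bounds $\E\prod_x f_x$ by $\prod_x\|f_x\|_{1/\theta_x}$ in the setting below. The next theorem says that, for increasing functions, it comes from a stochastic domination. For $\mathbf q\in[0,1]^S$, we write $\Pi_{\mathbf q}$ for the product measure with marginals $q_x$.

\begin{theorem}\label{thm:finner}
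Let $(\omega_i)_{i\in I}$ be countably many independent real random variables. For $x\in S$, let $f_x$ be an increasing $[0,1]$-valued function of $(\omega_i)_{i\in I_x}$, where $I_x\subseteq I$. Let $\theta_x\in(0,1]$ satisfy $\sum_{x:\,i\in I_x}\theta_x\le1$ for every $i$. Given $\omega$, let the $X_x$ be independent Bernoulli variables with means $f_x(\omega)$. Then
\[
X\preceq\Pi_{\mathbf q},\qquad\text{where }q_x=\bigl(\E f_x^{1/\theta_x}\bigr)^{\theta_x}.
\]
\end{theorem}

As in Finner's proof, we reveal the variables one at a time. H\"older's inequality is replaced by the following lemma.

\begin{lemma}\label{lem:concave}
Let $S$ be finite, let $g$ be increasing on $\{0,1\}^S$, and let $G(\mathbf q)=\int g\,d\Pi_{\mathbf q}$. Suppose that $\mathbf m\pm\mathbf v\in[0,1]^S$, that $\mathbf v\ge0$, and that $\sum_{x:\,v_x>0}\theta_x\le1$. Put $q_x(s)=(m_x+sv_x)^{\theta_x}$. Then $G(\mathbf q(s))$ is concave on $[-1,1]$.
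\end{lemma}

\begin{proof}
The function $\partial_xG$ is nonnegative on $[0,1]^S$ and affine in $q_y$ for $y\ne x$. Hence $q_y\partial_{xy}G\le\partial_xG$. Writing $J_x=q_x\partial_xG\ge0$, we get
\[
q_xq_y\,\partial_{xy}G\le\min(J_x,J_y),\qquad x\ne y.
\]
Only the coordinates with $v_x>0$ move, and the sums below run over these. For $|s|<1$ put $b_x=v_x/(m_x+sv_x)>0$. Then $q_x'=\theta_xb_xq_x$ and $q_x''=-\theta_x(1-\theta_x)b_x^2q_x$. Using $2b_xb_y\min(J_x,J_y)\le b_x^2J_x+b_y^2J_y$, we obtain
\begin{align*}
\frac{d^2}{ds^2}G(\mathbf q(s))&=\sum_{x\ne y}\theta_x\theta_yb_xb_y\,q_xq_y\,\partial_{xy}G-\sum_x\theta_x(1-\theta_x)b_x^2J_x\\
&\le\sum_x\theta_xb_x^2J_x\Bigl(\sum_y\theta_y-1\Bigr)\le0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finner}]
We may take $S$ finite. Each $\omega_i$ can be realized as an increasing function of the binary digits of a uniform variable. So we may assume that the $\omega_i$ are fair bits and that $I=\mathbb{N}$. Let
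\[
m^n_x=\E\bigl[f_x^{1/\theta_x}\mid\omega_1,\dots,\omega_n\bigr],\qquad q^n_x=(m_x^n)^{\theta_x}.
\]
Given the first $n$ bits, $\mathbf m^{n+1}=\mathbf m^n\pm\mathbf v$ with equal probabilities. Here $\mathbf v\ge0$ by monotonicity, and $v_x=0$ unless $n+1\in I_x$. By Lemma~\ref{lem:concave}, $G(\mathbf q^n)$ is a bounded supermartingale for every increasing $g$. It starts at $\int g\,d\Pi_{\mathbf q}$ and converges almost surely to $\E[g(X)\mid\omega]$.
\end{proof}

\begin{corollary}
Let $X$ be an increasing $\{0,1\}$-valued block factor of an i.i.d.\ field on $\mathbb{Z}^d$, with a window of $k$ sites and $P(X_0=1)=p$. Then
\[
\Pi_{1-(1-p)^{1/k}}\preceq X\preceq\Pi_{p^{1/k}}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:finner} with $\theta_x=1/k$ to $X$, and to $1-X$ viewed as a function of $-\omega$.
\end{proof}

For general finitely dependent fields, the theorem of Liggett, Schonmann and Stacey~\cite{LSS} requires the marginals to be close to $0$ or $1$. K\"ohler-Schindler and Sulser~\cite{KS} removed this requirement under positive association. What Theorem~\ref{thm:finner} adds is the sharp density, which is attained by $k$ copies of a single bit. It also allows each $f_x$ to depend on infinitely many variables, and we use this next.

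\begin{theorem}\label{thm:sizes}
Let $S$ be countable, let $\nu$ be carried by finite sets, and put $a_k=\sup_x\nu(A\ni x:|A|=k)$. Define
\[
q_0=0,\qquad 1-q_k^k=e^{-a_k}\bigl(1-q_{k-1}^k\bigr),\qquad q_\infty=\lim_{k\to\infty} q_k .
\]
Then $X^\nu\preceq\Pi_{q_\infty}$. Moreover, for every $\lambda>0$,
\begin{equation}\label{eq:explicit}
-\log q_\infty\ge\lambda\exp\Bigl(-\sum_ka_ke^{\lambda k}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Assume that the union of the sets of size less than $k$ is dominated by $\Pi_{q_{k-1}}$. For $|A|=k$, let $\omega_A$ indicate that $A$ occurs in $Y^\nu$. Let $f_x=1$ if some $A\ni x$ has $\omega_A=1$, and let $f_x=q_{k-1}$ otherwise. Then $\E f_x^k\le q_k^k$. By Theorem~\ref{thm:finner} with $\theta_x=1/k$, the union of the sets of size at most $k$ is dominated by $\Pi_{q_k}$. Letting $k\to\infty$ proves the first claim.

For the second, assume that the sum is finite, and put $\lambda_k=\min(\lambda,-\log q_k)$ and $\phi_k(s)=\log(1-e^{-ks})$. The recursion gives $\phi_k(\lambda_{k-1})-\phi_k(\lambda_k)\le a_k$. For $0<s\le\lambda$ we have $s\phi_k'(s)=ks/(e^{ks}-1)\ge e^{-k\lambda}$. Hence $\log(\lambda_{k-1}/\lambda_k)\le a_ke^{\lambda k}$, and we sum over $k$.
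\end{proof}

\begin{example}
Take nested partitions of $S$ into blocks of sizes $k_1<k_2<\cdots$, each size dividing the next, and give each block of size $k_j$ the weight $a_{k_j}$. By induction, a block of size $k=k_j$ is covered by the sets of size at most $k$ with probability exactly $q_k^k$. So $p_*=\pdom=q_\infty$, and Theorem~\ref{thm:sizes} is sharp.
\end{example}

\begin{example}\label{ex:cross}
Let $S=\{1,\dots,m\}^2$ with $m\ge3$. Give weight $w$ to each set made of one row, one column and $m$ further points. These sets have size $k=3m-1$, and any two of them intersect. So $j\ge2$ of them cover fewer than $jk$ points, and therefore $p_*\sim w^{1/k}$ as $w\to0$. On the other hand, $q_\infty\sim a_k^{1/k}$ and $a_k\ge w\binom{(m-1)^2}{m}$. Thus $q_\infty/p_*$ can be arbitrarily large. By~\eqref{eq:main}, so can $q_\infty/\pdom$, although $q_\infty$ is the best bound valid for all measures with these values of $a_k$.
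\end{example}

\section{Spread processes are dominated}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. If $\nu$ is homogeneous and $X^\nu$ is $p$-spread, then $X^\nu\preceq\Pi_{1-(1-p)^C}$.
\end{theorem}

The main step is the next theorem, which assumes no symmetry.

\begin{theorem}\label{thm:small}
There is a universal $p_0>0$ with the following property. Let $S$ be countable, $0<p\le p_0$, $\ell=\log(1/p)$ and $u=p\ell^2$. Suppose that $X^\nu$ is $p$-spread and that
\begin{equation}\label{eq:hyp}
\int_{\cS_x}u^{-|A|}\,d\nu\le1\qquad\text{for all }x\in S.
\end{equation}
Then $X^\nu\preceq\Pi_{1000p}$.
\end{theorem}

We will let the sets of the Poisson process fade away while the density of an independent noise increases, in such a way that no increasing function decreases in expectation. Trading one parameter for another in this way goes back to Aizenman and Grimmett~\cite{AG}, and conditioning on a noisy version of the process is a device of~\cite{LSS}. The usual local modification would let the noise imitate a whole set, and it only leads to a density of order $u$. We instead charge each set to one of its points, chosen among those where the test function is least sensitive. The part of the set which remains is absorbed by enlarging $\nu$ in advance.

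Both hypotheses of Theorem~\ref{thm:small} pass to restrictions, so from now on $S$ is finite. Let $L=4\ell$ and $\alpha=\log L/\log(1/u)$. We choose $p_0$ so small that, for all $p\le p_0$,
\[
\ell\ge5,\qquad 2000p\le1,\qquad 0<\alpha<1,\qquad (e\ell^2)^\alpha\le2 .
\]
This is possible because $\alpha=O(\ell^{-1}\log\ell)$. For $s\ge0$ and $D\ne\emptyset$, define
\[
\mu_s(D)=e^{-s|D|}\sum_{A\supseteq D}\nu(A)\,L^{|A|-|D|}\binom{|A|}{|D|}^{-1},\qquad p_s=81\,pe^{-s}.
\]
Note that $\mu_0\ge\nu$ and that $\mu_s\to0$ as $s\to\infty$. For a collection of sets and $Q\subseteq S$, let $N_Q$ be the sum of the sizes of those sets in the collection which meet $Q$.

The first lemma says that removing points from sets does not produce much more than $\mu_s$ already contains, and that the enlargement has cost only a constant factor.

\begin{lemma}\label{lem:closure}
For all $s\ge0$, the following hold.
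\begin{enumerate}[label=(\alph*)]
\item For every $D\ne\emptyset$, we have $\displaystyle\sum_{y\notin D}\mu_s(D\cup\{y\})\le\frac{|D|}{2\ell}\,\mu_s(D)$.
\item For $Q\subseteq S$ and $t\ge1$, the process $Y^{\mu_s}$ satisfies
\[
\E\bigl[t^{|X^{\mu_s}\cap Q|}\,e^{2N_Q}\bigr]\le e^{2tp_s|Q|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(k-i)/\binom{k}{i+1}=(i+1)/\binom ki$, the sum in (a) is at most $(|D|+1)L^{-1}\mu_s(D)$. This proves (a).

For (b), put $\mu'(D)=e^{2|D|}\mu_s(D)$. We claim that $X^{\mu'}$ is $p_s$-spread. Fix a nonempty $B\subseteq S$. Mark each set $A$ in $Y^\nu$ independently with a subset $D\subseteq A$. Each nonempty $D$ is chosen with probability $2^{-|D|}\binom{|A|}{|D|}^{-1}$, and the empty set receives the remaining probability. The pairs $(A,D)$ for which $D$ meets $B$ form a Poisson process. By~\eqref{eq:hyp}, its intensity has total mass at most $|B|$. If we multiply this intensity by
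\[
h(A,D)=(2e^{2-s})^{|D|}L^{|A|-|D|}
\]
and forget $A$, we obtain the restriction of $\mu'$ to $\cS_B^\cup$.

Suppose that the sets $D$ in these pairs cover $B$. Then $B\subseteq X^\nu$, $\sum|D|\ge|B|$ and $\sum|A|\le N_B$, where $N_B$ refers to $Y^\nu$. As $L\ge2e^2$, it follows that $\prod h\le(2e^{2-s})^{|B|}L^{N_B-|B|}$. By~\eqref{eq:density},
\[
P(B\subseteq X^{\mu'})\le(2e^{3-s})^{|B|}\,\E\bigl[L^{N_B-|B|};\,B\subseteq X^\nu\bigr].
\]
We have $L^{1/\alpha}=1/u$, and~\eqref{eq:hyp} gives
\[
\E\, u^{-N_B}=\exp\int_{\cS_B^\cup}(u^{-|A|}-1)\,d\nu\le e^{|B|}.
\]
H\"older's inequality and the assumption that $X^\nu$ is $p$-spread now give
\[
\E\bigl[L^{N_B-|B|};\,B\subseteq X^\nu\bigr]\le p^{(1-\alpha)|B|}(eu)^{\alpha|B|}=\bigl(p(e\ell^2)^\alpha\bigr)^{|B|}\le(2p)^{|B|}.
\]
Since $4e^3<81$, the claim follows.

In particular, $\mu'(\cS_x)\le-\log(1-p_s)\le2p_s$ for every $x$. By~\eqref{eq:density} and~\eqref{eq:laplace}, the expectation in (b) is at most
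\[
e^{\mu'(\cS_Q^\cup)}\,\E\,t^{|X^{\mu'}\cap Q|}\le e^{2p_s|Q|+(t-1)p_s|Q|}\le e^{2tp_s|Q|}.\qedhere
\]
\end{proof}

Now fix $s\ge0$ and $r\in[324p,1)$. Write $Y=Y^{\mu_s}$ and $X=X^{\mu_s}$, let $\xi\sim\Pi_r$ be independent of $Y$, and put $Z=X\cup\xi$. A point of a set $A\in Y$ is \emph{private} if it lies in no other member of $Y$. Given $R\subseteq S$, we call $A$ \emph{$R$-heavy} if $|A\setminus R|<|A|/\ell$, and \emph{$R$-light} otherwise. Let $K_R$ be the sum of the sizes of the $R$-heavy sets in $Y$ which have a private point in $R$.

Given $Z$, a particular site can be nearly certain to belong to $X$. The second lemma shows that this is always the work of light sets.

\begin{lemma}\label{lem:hall}
For all $R\subseteq V\subseteq S$,
\[
\E[K_R\mid Z=V]\le\frac{4p_s}{r}\,\E\bigl[\,|R\setminus X|\ \big|\ Z=V\bigr].
\]
\end{lemma}

\begin{proof}
Put $t=1/r$, and note that $t^{1/\ell}\le e$. We have
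\[
P(Z=V\mid Y)=\mathbf 1_{\{X\subseteq V\}}\,r^{|V|-|X|}(1-r)^{|S\setminus V|}.
\]
So, given $Z=V$, the law of $Y$ is that of the Poisson process on the subsets of $V$, reweighted by $t^{|X|}$.

Condition further on the $R$-light sets of $Y$, and let $Q$ be the set of points of $R$ which they leave uncovered. Then condition also on the $R$-heavy sets of $Y$ which are disjoint from $Q$. Let $X'$ be the union of all the sets revealed so far, and write $\E'$ for the resulting conditional expectation. The unrevealed sets are the $R$-heavy ones which meet $Q$. Let $X''$ be their union and $N$ the sum of their sizes.

A private point in $R$ of an $R$-heavy set belongs to $Q$. Also, $R\setminus X=Q\setminus X''$. Therefore
\begin{equation}\label{eq:KN}
K_R\le N\qquad\text{and}\qquad|R\setminus X|\ge|Q|-N.
\end{equation}
Under $\E'$, the unrevealed sets form a Poisson process with intensity at most $\mu_s$, reweighted by $t^{|X''\setminus X'|}$. Since $R\setminus Q\subseteq X'$ and $|X''\setminus R|\le N/\ell$, this weight satisfies
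\[
1\le t^{|X''\setminus X'|}\le t^{|X''\cap Q|}\,e^{N}.
\]
The lower bound shows that the normalizing constant is at least one. The upper bound and Lemma~\ref{lem:closure}(b) then give $\E'e^N\le e^{2tp_s|Q|}$. By Jensen's inequality,
\[
\E'N\le\frac{2p_s}{r}|Q|\le\frac{|Q|}2 .
\]
It follows from~\eqref{eq:KN} that $\E'|R\setminus X|\ge|Q|/2$, and hence that $\E'K_R\le(4p_s/r)\,\E'|R\setminus X|$. Averaging over the revealed sets finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $f$ be increasing, and put $\Phi(s,r)=\E f(Z)$. Define the nonnegative quantities
\[
d_x(V)=f(V)-f(V\setminus\{x\}),\qquad\Delta(A)=\E\bigl[f(Z\cup A)-f(Z)\bigr].
\]
By the first identity in~\eqref{eq:mecke} and by Russo's formula,
\begin{equation}\label{eq:derivs}
-\partial_s\Phi=I\coloneqq\sum_A|A|\,\mu_s(A)\Delta(A),\qquad r\,\partial_r\Phi=\E\sum_{x\in Z\setminus X}d_x(Z).
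\end{equation}
We will prove that
\begin{equation}\label{eq:diff}
I\le8p_s\,\partial_r\Phi .
\end{equation}

For $\emptyset\ne A\subseteq V$, let $T(A,V)$ consist of the $\lceil|A|/\ell\rceil$ points of $A$ with the smallest values of $d_y(V)$, ties being broken by a fixed order. For every $y\in A$,
\[
f(Z\cup A)-f(Z)=d_y(Z\cup A)\mathbf 1_{\{y\notin Z\}}+\bigl[f(Z\cup(A\setminus\{y\}))-f(Z)\bigr].
\]
Average this identity over $y\in T(A,Z\cup A)$ and insert the result into the definition of $I$. This gives $I=I_1+I_2$, where $I_1$ and $I_2$ come from the first and the second term on the right.

The second term is nonnegative, so its average over $T(A,Z\cup A)$ is at most $\ell/|A|$ times its sum over all $y\in A$. As $\Delta(\emptyset)=0$, Lemma~\ref{lem:closure}(a) gives
\[
I_2\le\ell\sum_A\mu_s(A)\sum_{y\in A}\Delta(A\setminus\{y\})=\ell\sum_{D\ne\emptyset}\Delta(D)\sum_{y\notin D}\mu_s(D\cup\{y\})\le\frac I2 .
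\]

For the first term, the second identity in~\eqref{eq:mecke} gives
\[
I_1\le\E\sum_{A\in Y}|A|\max_{y\in T(A,Z)}d_y(Z)\mathbf 1_{\{y\text{ is a private point of }A\}}.
\]
For $\tau>0$, let $R_\tau=\{x\in Z:d_x(Z)>\tau\}$. This set is determined by $Z$. Suppose that the maximum above exceeds $\tau$. Then $A$ has a private point $y\in R_\tau\cap T(A,Z)$. Every point of $A\setminus R_\tau$ has a smaller value of $d$ than $y$, and so it lies in $T(A,Z)\setminus\{y\}$. Thus
\[
|A\setminus R_\tau|\le\lceil|A|/\ell\rceil-1<|A|/\ell,
\]
which means that $A$ is $R_\tau$-heavy and contributes to $K_{R_\tau}$. Conditioning on $Z$, and using Lemma~\ref{lem:hall} and~\eqref{eq:derivs}, we get
\[
I_1\le\int_0^\infty\E K_{R_\tau}\,d\tau\le\frac{4p_s}{r}\int_0^\infty\E|R_\tau\setminus X|\,d\tau=4p_s\,\partial_r\Phi .
\]
Together with $I_2\le I/2$, this proves~\eqref{eq:diff}.

Finally, let $r(s)=324p+648p(1-e^{-s})$, so that $r'(s)=8p_s$. By~\eqref{eq:derivs} and~\eqref{eq:diff}, the function $\Phi(s,r(s))$ is nondecreasing. Since $\mu_0\ge\nu$ and $\mu_s\to0$,
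\[
\E f(X^\nu)\le\Phi(0,r(0))\le\lim_{s\to\infty}\Phi(s,r(s))=\int f\,d\Pi_{972p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $p=0$ and $p=1$ are trivial. If $0<p\le p_0$, then Lemma~\ref{lem:moment}(a) provides~\eqref{eq:hyp}. So Theorem~\ref{thm:small} applies, and $1000p\le1-(1-p)^{2000}$.

If $p_0<p<1$, put $\varepsilon=1-p$. By Lemma~\ref{lem:moment}(b), $\nu$ is carried by finite sets, so Theorem~\ref{thm:sizes} gives $X^\nu\preceq\Pi_{q_\infty}$. The same lemma and~\eqref{eq:explicit} give
\[
-\log q_\infty\ge\frac{\varepsilon^2}{12\log(4/\varepsilon)}\ge\frac{\varepsilon^3}{48}.
\]
Hence $1-q_\infty\ge\varepsilon^3/96$. This is at least $\varepsilon^C$ once $(1-p_0)^{C-3}\le1/96$.
\end{proof}

\section{The Curie--Weiss model and the infinite cluster}\label{sec:models}

Both results in this section use the identity~\cite[Proposition 2.8]{FGS}
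\begin{equation}\label{eq:cov}
P(X^\nu_x=X^\nu_y=0)=P(X^\nu_x=0)\,P(X^\nu_y=0)\,e^{\nu(\cS_x\cap\cS_y)} .
\end{equation}

The Curie--Weiss model gives $\sigma\in\{-1,1\}^n$ a probability proportional to $\exp(\frac\beta n\sum_{i<j}\sigma_i\sigma_j)$. Its critical point is $\beta=1$. Let $X_n$ be the set of plus spins. The case $\beta>1$ of the next theorem is~\cite[Theorem 5.2]{FGS}, and the case $\beta<1$ is Question~1 there.

\begin{theorem}\label{thm:cw}
For every $\beta>0$, we have $X_n\notin\mathcal{R}$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Suppose that $X_n=X^{\nu_n}$ for infinitely many $n$. Each $\nu_n$ is unique~\cite[Lemma 2.12]{FGS}, and is therefore permutation invariant.

Let first $\beta\ge1$. Given the other spins, a spin is plus with probability at most $p=1/(1+e^{-2\beta})$, so $X_n$ is $p$-spread. By~\eqref{eq:cov} and Lemma~\ref{lem:moment}(b),
\[
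\Var|X_n|\le\sum_{x,y}\nu_n(\cS_x\cap\cS_y)=n\int_{\cS_1}|A|\,d\nu_n=O(n).
\]
But $n^{-3/4}\sum_i\sigma_i$ has a nondegenerate limit law when $\beta=1$, and $n^{-1}\sum_i\sigma_i$ has one when $\beta>1$, see~\cite{EN}. This is a contradiction.

Now let $\beta<1$. With $[k]=\{1,\dots,k\}$, put
\[
W_k=\frac{P(X_n\subseteq[k])}{P(X_n=\emptyset)}=\sum_{j=0}^k\binom kj e^{2\beta j^2/n-2\beta j}.
\]
We also have $\log W_k=\sum_{i\ge1}\binom ki\nu_n([i])$, so all forward differences of $\log W_k$ are nonnegative, for every step size. If $k/n\to t\in[0,1]$, then $n^{-1}\log W_k$ tends to
\[
\varphi(t)=\max_{0\le\rho\le1}\bigl[tH(\rho)+2\beta t^2\rho^2-2\beta t\rho\bigr],
\]
where $H(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$. So $\varphi$ is continuous and has nonnegative forward differences of all orders. By Bernstein's theorem~\cite[Section VII.2]{Feller}, it is given on $[0,1)$ by a power series with nonnegative coefficients.

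For $0<t<1$, the expression being maximized is strictly concave in $\rho$, because $H''\le-4$. Put $z=\log(\rho/(1-\rho))$ at the maximizer. Then $z=4\beta t\rho-2\beta$, which leads to
\[
4\beta t=\psi(z)\coloneqq(z+2\beta)(1+e^{-z}),\qquad\varphi'(t)=H(\rho)+\rho z=\log(1+e^z).
\]
The minimum of $\psi'$ is $1-e^{2\beta-2}>0$. Hence $F(t)=\log(1+\exp\psi^{-1}(4\beta t))$ is real analytic on all of $\mathbb{R}$. It agrees with $\varphi'$ on $(0,1)$, so its Taylor coefficients at $0$ are nonnegative. By Pringsheim's theorem, a finite radius of convergence would produce a singularity on the positive axis. The Taylor series therefore converges to $F$ everywhere.

As $t\to\infty$, we have $F(t)-4\beta t\to-2\beta$. A power series with nonnegative coefficients and linear growth is affine, so $F(t)=4\beta t-2\beta$. This contradicts $F(0)>0$.
\end{proof}

The next theorem answers Question~4 of~\cite{FGS}. The answer was predicted in~\cite{BF}, where a different approach is suggested.

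\begin{theorem}\label{thm:perc}
Let $X$ be the set of vertices in the infinite cluster of bond percolation on $\mathbb{Z}^d$, where $d\ge2$ and $p_c<p<1$. Then $X\notin\mathcal{R}$.
\end{theorem}

\begin{proof}
Suppose that $X=X^\nu$. Let $\vartheta=P(X_0=1)\in(0,1)$ and $\Sigma=\{y:\|y\|_\infty=3n\}$. The event $X\cap\Sigma=\emptyset$ has positive probability and implies $X_0=0$. Hence $\nu(\cS_0\setminus\cS_\Sigma^\cup)=0$, and~\eqref{eq:cov} gives
\[
\nu(\cS_0)\le\sum_{y\in\Sigma}\nu(\cS_0\cap\cS_y)\le(1-\vartheta)^{-2}\sum_{y\in\Sigma}\Cov(X_0,X_y).
\]
Let $\varepsilon_n$ be the probability that the cluster of $0$ is finite and reaches $\ell^\infty$-distance $n$. It decays exponentially in $n$~\cite[Theorems 8.18 and 8.21]{Grimmett}. For $y\in\Sigma$, the events that the clusters of $0$ and of $y$ reach distance $n$ from their starting points are independent. So $\Cov(X_0,X_y)\le(\vartheta+\varepsilon_n)^2-\vartheta^2\le2\varepsilon_n$. Letting $n\to\infty$ gives $\nu(\cS_0)=0$, which contradicts $\vartheta>0$.
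\end{proof}

\section{Questions}\label{sec:questions}

Theorem~\ref{thm:main} does not give the exact value of $\pdom$, and it assumes some symmetry. This leaves the following questions.

\begin{enumerate}[label=Q\arabic*]
\item Does Theorem~\ref{thm:main} hold for every $\nu$ on every countable set? Our proof uses homogeneity only through Lemma~\ref{lem:moment}.
\item Does $\pdom/p_*$ tend to $1$ as $p_*\to0$, uniformly over homogeneous $\nu$? By Example~\ref{ex:triangle}, the ratio need not equal $1$.
\item Does~\eqref{eq:main} hold for every stationary positively associated process, or at least for every increasing factor of an i.i.d.\ field?
\end{enumerate}

\end{document}
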